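\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks[2]
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\ba}{\mathbf a}
\newcommand{\bm}{\mathbf m}
\newcommand{\bM}{\mathbf M}
\newcommand{\bD}{\mathbf D}
\newcommand{\bk}{\mathbf k}
\newcommand{\sC}{\mathsf C}
\newcommand{\sG}{\mathsf G}
\newcommand{\sK}{\mathsf K}
\newcommand{\sL}{\mathsf L}
\newcommand{\sN}{\mathsf N}
\newcommand{\sX}{\mathsf X}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Res}{Res}

\title{Large-genus asymptotics of the $(r,s)$ theta classes\\ and their Weil--Petersson volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}

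\begin{document}
\maketitle

\begin{abstract}
We determine the large-genus asymptotics, including the constant, of the
intersection numbers of the classes $\Theta^{r,s}$ with $\psi$ classes and
powers of $\kappa_1$, for all $r\geq2$ and $1\leq s\leq r-1$. The negative
$r$-spin classes are the case $s=r-1$. The formula is uniform in the number of
markings and in all exponents. Its relative error is $O((1+p^2)/g)$, where $p$
counts the primary insertions with label less than $s$ and is at most a small
multiple of $\sqrt g$. For $s\geq3$ the term $p^2/g$ cannot be improved. As a
consequence we obtain the asymptotics of the associated Weil--Petersson
volumes, whose growth is governed by the first zero of the Bessel function
$J_{s/r-1}$. The proof rests on an exact determinant formula on $2s$ rays.
\end{abstract}

\tableofcontents

\section{Introduction}

Norbury's theta class \cite{Nor} links the moduli space of stable curves to the
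Br\'ezin--Gross--Witten tau-function and to the volumes of moduli spaces of
super Riemann surfaces \cite{Nor2,SW}. It is the first member of a
two-parameter family of cohomological field theories. Chidambaram,
Garcia-Failde and Giacchetto \cite{CGG} constructed the negative $r$-spin
classes. Bouchard, Chidambaram, Giacchetto and Shadrin \cite{BCGS} studied the
general classes $\Theta^{r,s}$ and proved that their descendant potentials are
$r$-KdV tau-functions. In this paper we find the large-genus behaviour of the
whole family.

Fix $r\geq2$ and $1\leq s\leq r-1$, not necessarily coprime, and put
\[
 q=r-s,\qquad \alpha=\frac sr,\qquad A=2\sin\pi\alpha,\qquad \chi=2g-2+n.
\]
For $\ba\in\{1,\ldots,r-1\}^n$, consider the moduli space of twisted stable
curves with a line bundle satisfying
$L^{\otimes r}\cong\omega_{\log}^{-q}(-\sum_i a_ix_i)$. Let $\epsilon$ be its
forgetful map to $\Mb_{g,n}$. The groups $H^1(L)$ form a vector bundle
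$\mathbb E$ of rank $g-1+(q\chi+|\ba|)/r$, and
\[
 \Theta^{r,s}_{g,n}(\ba)=r^{(q\chi+|\ba|)/r}(-q)^{-\chi}\,
 \epsilon_*c_{\mathrm{top}}(\mathbb E).
\]
Norbury's class is $\Theta^{2,1}$. If $\pi$ forgets the last marking, then
\cite[Section~2.2]{BCGS}
\begin{equation}\label{eq:unit}
 \Theta^{r,s}_{g,n+1}(\ba,s)=\psi_{n+1}\,\pi^*\Theta^{r,s}_{g,n}(\ba).
\end{equation}

We encode a label $a_i$ and an exponent $k_i\geq0$ by the integer
$m_i=rk_i+a_i$, and write $m_i!^{(r)}=a_i(a_i+r)\cdots(a_i+rk_i)$. The
normalized intersection numbers are
\begin{equation}\label{eq:bracket}
 [\bm;d]=\frac{\prod_i m_i!^{(r)}}{s^\chi\,d!}
 \int_{\Mb_{g,n}}\Theta^{r,s}_{g,n}(\ba)\,\kappa_1^d\prod_{i=1}^n\psi_i^{k_i},
 \qquad |\bm|+rd=s\chi.
\end{equation}
The condition on the right is the dimension constraint, and it determines $g$.
We call an insertion \emph{light} if $m_i<s$ and \emph{heavy} if $m_i>s$.

For pure $\psi$ classes, the large-genus asymptotics were proved by Aggarwal
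\cite{Agg} for $n=o(\sqrt g)$ and made uniform in $n$ by Guo, Yang and Zagier
\cite{GYZ}. Eynard, Garcia-Failde, Giacchetto, Gregori and Lewa\'nski
\cite{EGGGL} derived fixed-$n$ expansions from the Stokes data of a quantum
curve. They treated $\psi$ classes, Witten's $r$-spin class and
$\Theta^{2,1}$, and proposed other theories with determinantal formulae as the
next cases to study. Guo, Norbury, Yang and Zagier \cite{GNYZ} proved a
formula for the descendants of $\Theta^{2,1}$ that is uniform in $n$.

Large powers of $\kappa_1$ are harder, because their expression through
descendants is an alternating sum. Mirzakhani and Zograf \cite{MZ} found the
asymptotics of ordinary Weil--Petersson volumes up to a constant, which was
determined in \cite{WLQ,LX}. For $\Theta^{2,1}$, the expansion of the volumes
is due to Huang \cite{Huang} and the constant $\pi^{-9/2}$ to Huang, Liu and
Xu \cite{HLX}. These works use KdV and a positive quadratic recursion, both of
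which are special to rank one. For $r\geq3$ we know of no earlier large-genus
asymptotic formula for $\Theta^{r,s}$, even for fixed $n$ and $d=0$.

Our main result covers all $(r,s)$ and all powers of $\kappa_1$. Let
\begin{equation}\label{eq:f}
 f(x)=\sum_{k\geq0}\frac{(-x)^k}{k!\,(s+r)(s+2r)\cdots(s+kr)}
 ={}_0F_1\Bigl(;1+\alpha;-\frac xr\Bigr).
\end{equation}

\begin{theorem}\label{thm:main}
There are constants $\delta,C>0$, depending only on $r$, with the following
property. Let $g\geq2$, $n\geq0$ and $|\bm|+rd=s\chi$. If the number $p$ of
light insertions satisfies $p^2\leq\delta g$, then
\begin{equation}\label{eq:main}
 [\bm;d]=\frac{(-1)^{g-1+d}}{2\pi\sin(\pi/r)}\,\frac{\Gamma(\chi)}{A^\chi}
 \prod_{i=1}^n\Bigl(2\sin\frac{\pi m_i}r\Bigr)\cdot
 \bigl([x^d]f(x)^{-\chi}\bigr)\cdot(1+E),
\end{equation}
where $|E|\leq C(1+p^2)/g$.
\end{theorem}

There is no condition on $n$, on $d$, or on the sizes of the $m_i$. For $s=1$
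there are no light insertions, so the theorem applies to every intersection
number with $g\geq2$. The case $(r,s)=(2,1)$, $d=0$ is the uniform theorem of
\cite{GNYZ}. Proposition~\ref{prop:sharp} shows that for $s\geq3$ the error
can be of order $p^2/g$, so the formula ceases to be an asymptotic equivalence
at $p\asymp\sqrt g$. We do not treat larger $p$.

Next define the volumes
\[
 V^{r,s}_{g,\ba}(\mathbf L)=\int_{\Mb_{g,n}}\Theta^{r,s}_{g,n}(\ba)
 \exp\Bigl(2\pi^2\kappa_1+\frac12\sum_{i=1}^nL_i^2\psi_i\Bigr).
\]
They vanish unless $d_0=(s\chi-|\ba|)/r$ is a nonnegative integer, which we
assume. Let $j_*$ be the first positive zero of $J_{\alpha-1}$, and put
\[
 \varrho=\frac{s\,\bigl(4\pi^2/(rj_*)\bigr)^\alpha}{A\,\Gamma(1+\alpha)J_\alpha(j_*)},
 \qquad
 b_a(x)=\frac{2\sin(\pi a/r)}a\;{}_0F_1\Bigl(;1+\frac ar;x\Bigr).
\]

\begin{theorem}\label{thm:vol}
(1) Let $g\geq2$, let $p=\#\{i:a_i<s\}$, and assume $p^2\leq\delta g$.
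Uniformly in $n$ and in all lengths $L_i\geq0$,
\[
\begin{aligned}
 V^{r,s}_{g,\ba}(\mathbf L)={}&
 \frac{(-1)^{g-1}(-2\pi^2)^{d_0}}{2\pi\sin(\pi/r)}
 \Bigl(\frac sA\Bigr)^\chi\Gamma(\chi)\\
 &\times\Bigl([x^{d_0}]\,f(x)^{-\chi}\prod_{i=1}^n
 b_{a_i}\Bigl(\frac{L_i^2x}{4\pi^2r}\Bigr)\Bigr)
 \Bigl(1+O\Bigl(\frac{1+p^2}g\Bigr)\Bigr).
\end{aligned}
\]
(2) For fixed $n$, $\ba$ and $\mathbf L$, as $g\to\infty$,
\[
 V^{r,s}_{g,\ba}(\mathbf L)=
 \frac{(-1)^{g-1+d_0}\,\Gamma(\chi)\,\varrho^\chi}{2\pi^{3/2}j_*\sin(\pi/r)\sqrt g}
 \prod_{i=1}^n\Bigl(\frac{rj_*^2}{8\pi^2}\Bigr)^{a_i/r}
 b_{a_i}\Bigl(\frac{j_*^2L_i^2}{16\pi^2}\Bigr)
 \bigl(1+O(g^{-1})\bigr).
\]
\end{theorem}

For $(r,s)=(2,1)$ one has $j_*=\pi/2$ and $\varrho=\pi$. Part (2) then becomes
the formula
$\Gamma(\chi)\pi^{2g+n-9/2}2^{-n}g^{-1/2}\prod_i\sinh(L_i/4)/(L_i/4)$
of \cite{HLX}.

The proof considers the family of theories $\Theta^{r,s}e^{c\kappa_1}$. At
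$c=0$ the wave functions are explicit integrals, and their Stokes jumps give a
determinant formula. The formula is carried to all $c$ by a change of the
local coordinate. This change has positive Taylor coefficients, which removes
the cancellation caused by $\kappa_1$. Expanding the determinant gives a sum
over cycles, and an entropy estimate shows that only cycles with one dominant
vertex matter.

Some ingredients have well-known antecedents. The use of Stokes data for these
problems is the approach of \cite{EGGGL}, and changes of the KP coordinate
were applied to intersection numbers by Kazarian \cite{Kaz}. Cauchy kernels
between rotated rays appear in work of Tracy and Widom \cite{TW2}, and the
differential identity in Proposition~\ref{prop:kernel} is modelled on theirs
for the Airy kernel \cite{TW1}.

Sections~\ref{sec:tau}--\ref{sec:det} establish the exact formula.
Sections~\ref{sec:cycles} and~\ref{sec:dominant} prove
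Theorem~\ref{thm:main}, and Section~\ref{sec:volumes} proves
Theorem~\ref{thm:vol}. The appendix records low-genus checks. Unless indicated
otherwise, the positive constants $C$ and $b$ depend only on $r$ and may
change from line to line. We write $\zeta^x=e^{2\pi ix/r}$.

\section{The tau-function and the kappa coordinate}\label{sec:tau}

\subsection{The point of the Sato Grassmannian}

Set $[\bm;d]=0$ if some $m_i$ is divisible by $r$, or if no genus satisfies
the dimension constraint. Put
\[
 F(t)=\sum_{n\geq1}\frac1{n!}\sum_{\bm}[\bm;0]\,t_{m_1}\cdots t_{m_n},
 \qquad \xi(z)=\sum_{m\geq1}t_mz^m.
\]
Equation \eqref{eq:unit} gives the dilaton equation
$[\bm,s;0]=\chi\,[\bm;0]$.

For $k\in\mathbb Z$, let $\nu=k+(1-q)/2$. For $\operatorname{Re}\lambda>0$
define
\begin{equation}\label{eq:I}
 I_k(\lambda)=\int_{\mathbb R}
 \exp\Bigl(\nu v-\frac\lambda r(se^{-qv}+qe^{sv})\Bigr)dv,
 \qquad
 \Phi_k(\lambda)=\sqrt{\frac{sq\lambda}{2\pi}}\;e^\lambda I_k(\lambda).
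\end{equation}
By Laplace's method, $\Phi_k$ has an asymptotic series $1+O(\lambda^{-1})$
whose coefficients are polynomials in $k$. Let
$\hat\varphi_k\in\mathbb C((z^{-1}))$ be the asymptotic series of
$z^k\Phi_k(z^s)$. Integration by parts and differentiation in \eqref{eq:I}
give
\begin{align}
 z^r\hat\varphi_k&=\hat\varphi_{k+r}
 -\frac r{sq}\Bigl(k+\frac{q+1}2\Bigr)\hat\varphi_{k+q},\label{eq:KS1}\\
 (z\partial_z-sz^s)\hat\varphi_k&=-s\hat\varphi_{k+s}
 +\frac{rk+s/2}q\,\hat\varphi_k.\label{eq:KS2}
\end{align}
The span $W$ of the $\hat\varphi_k$ with $k\geq0$ is the graph of a map
$\mathbf A:\mathbb C[z]\to z^{-1}\mathbb C[[z^{-1}]]$. Its tau-function is
\[
 \tau_W(t)=\det\nolimits_{\mathbb C[z]}\bigl(1+e^{\xi}P_+e^{-\xi}\mathbf A\bigr),
\]
where $P_+$ takes the polynomial part.

The next lemma is a form of the integrability theorem of \cite{BCGS}; see also
\cite{ABDKS}. We derive it from their determinantal formula in order to fix
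all signs.

\begin{lemma}\label{lem:tau}
We have $F=\log\tau_W$.
\end{lemma}

\begin{proof}
Put $x=z^r$, $y=z^{-q}$, $\hbar=r/s$, $\mathcal S(v)=2\sinh(v/2)/v$ and
$w^\pm=e^{\pm v\hbar\partial_y/2}z$. For $n\geq2$, the determinantal formula
\cite[Section~2.2.2]{BCGS} states that
\begin{equation}\label{eq:BCGS}
 \sum_{\bm}[\bm;0]\prod_i\frac{dz_i}{z_i^{m_i+1}}
 +\frac{\delta_{n,2}\,dz_1dz_2}{(z_1-z_2)^2}
 =\Bigl(\prod_i\mathsf O_i\Bigr)\sum_{n\text{-cycles }\sigma}
 \operatorname{sgn}(\sigma)\prod_i
 \frac{\sqrt{dw_i^+dw^-_{\sigma(i)}}}{w_i^+-w^-_{\sigma(i)}},
\end{equation}
where
$\mathsf O=-\sum_{k\geq0}(d\frac1{dx})^k[v^k]\,
e^{-v(\mathcal S(v\hbar\partial_y)x-x)}$.

We use the standard free fermions $\mathfrak f,\mathfrak f^*$ \cite{MJD}, with
vacuum corresponding to $\mathbb C[z]$. By Wick's theorem, the sum over
$\sigma$ is the connected vacuum correlator of the bilinears
$\mathfrak f(w_i^+)\mathfrak f^*(w_i^-)$. For a function $h(x)$, integration
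by parts gives
\[
 \Res h(x)\,\mathsf O\bigl[\mathfrak f(w^+)\mathfrak f^*(w^-)\bigr]
 =-\Res\mathfrak f\,Q_h\mathfrak f^*.
\]
At each order in $\hbar$, $Q_h$ is a differential operator on half-densities
that depends linearly on finitely many derivatives of $h$. For $h=e^{-vx}$,
translation of $y$ by $-v\hbar/2$ shows that
\[
 Q_h=\exp\Bigl(-\frac1\hbar\int_{y-v\hbar}^yx\,dy\Bigr)e^{-v\hbar\partial_y}
 =e^{-v(x+\hbar\partial_y)}.
\]
Hence $Q_h=h(x+\hbar\partial_y)$ for every polynomial $h$.

Let $U$ send $z^k\sqrt{dz}$ to $\hat\varphi_k\sqrt{dz}$. It equals $1$ plus a
series of differential operators that lower the degree. Equation
\eqref{eq:KS1} says that $U(x+\hbar\partial_y)=xU$. Thus $UQ_h=h(x)U$ for
polynomial $h$. Order by order this is an identity between differential
expressions in $h$, so it also holds for $h=x^{m/r}$.

It follows that $[\bm;0]$ is the connected vacuum correlator of the bilinears
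attached to $-U^{-1}z^{m_i}U$. The lift of $U$ to Fock space fixes the
covacuum and sends the vacuum to $W$. Therefore
$[\bm;0]=\partial_{t_{m_1}}\cdots\partial_{t_{m_n}}\log\tau_W(0)$ for
$n\geq2$.

By \eqref{eq:KS2}, $z\partial_z-sz^s$ preserves $W$. Consequently
$(\sum_mmt_m\partial_{t_m}-s\partial_{t_s})\log\tau_W$ is constant. In
particular, $\partial_{t_s}\partial_{t_m}\log\tau_W(0)
=(m/s)\partial_{t_m}\log\tau_W(0)$. The dilaton equation gives the same
relation for $F$, so the linear terms agree as well.
\end{proof}

\subsection{The coordinate adapted to \texorpdfstring{$\kappa_1$}{kappa1}}

With $w=2\sqrt{x/r}$ we have
$f(x)=\Gamma(1+\alpha)(2/w)^\alpha J_\alpha(w)$. Hence
$f(x)=\prod_l(1-x/x_l)$ with $0<x_1<x_2<\cdots$, and $-\log f$ has positive
coefficients. There is a unique $x_*\in(0,x_1)$ with
$x_*f'(x_*)/f(x_*)=-\alpha$. The identity
$(w^\alpha J_\alpha)'=w^\alpha J_{\alpha-1}$ shows that $x_*=rj_*^2/4$.

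Let $Y(X)$ be the inverse of $X=Yf(Y)^{1/\alpha}$, and set
\[
 X_*=x_*f(x_*)^{1/\alpha},\qquad \Psi(X)=f(Y(X))^{-1/s},\qquad
 \gamma(X)=\frac{XY'(X)}{Y(X)}=\sum_{d\geq0}\gamma_dX^d.
\]
For a formal parameter $c$, the coordinate $\eta=zf(cz^r)^{1/s}$ has inverse
\[
 z(\eta)=\eta\Psi(c\eta^r),\qquad\text{and}\qquad
 \frac{\eta z'(\eta)}{z(\eta)}=\gamma(c\eta^r).
\]
Define numbers $G_{ij}$, which vanish unless $r$ divides $i+j+1$, by
\begin{equation}\label{eq:G}
 G(\eta_1,\eta_2)=\frac{\sqrt{z'(\eta_1)z'(\eta_2)}}{z(\eta_1)-z(\eta_2)}
 -\frac1{\eta_1-\eta_2}
 =\sum_{i,j\geq0}G_{ij}\,c^{(i+j+1)/r}\eta_1^i\eta_2^j.
\end{equation}

\begin{lemma}\label{lem:coord}
\textup{(i)} The series $\Psi$ and $\gamma$ have positive coefficients, and
$\gamma_d\asymp X_*^{-d}(1+d)^{-1/2}$.

\textup{(ii)} For $h,j\geq0$,
$\bigl|[X^{d-h}]\gamma\Psi^{-j}\bigr|\leq C^{h+j}\gamma_d$.

\textup{(iii)} For every $\omega>0$,
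$|G_{ij}|\leq C_\omega(e^\omega/X_*)^{(i+j+1)/r}$.

\textup{(iv)} If $m+rd=s\chi$, then $[X^d]\gamma\Psi^m=[x^d]f^{-\chi}$.
\end{lemma}

\begin{proof}
We have $Y=X\phi(Y)$, where $\phi=f^{-1/\alpha}$, and
$\gamma=(1-Y\phi'(Y)/\phi(Y))^{-1}$. This gives positivity. The series $\phi$
has positive coefficients, and $x\phi'=\phi$ has the root $x_*$ inside its
disc of convergence. By the singular inversion theorem
\cite[Theorem~VI.6]{FS}, the only singularity of $Y$ in $|X|\leq X_*$ is a
square-root branch point at $X_*$, where $Y=x_*-b\sqrt{1-X/X_*}+\cdots$.
Singularity analysis proves (i) and gives
$[X^d]\Psi^{-1}=O(X_*^{-d}(1+d)^{-3/2})$. Multiplication by $\Psi^{-1}$ is
therefore bounded for the norm $\sup_d|[X^d](\cdot)|/\gamma_d$. So is
multiplication by $X$. This proves (ii).

For $c=1$, the function $z(\eta)$ maps $|\eta|^r<X_*$ into $|z|^r<x_*$, where
$\eta(z)$ is a holomorphic left inverse. It is thus univalent, and $G$ is
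holomorphic on the bidisc. Cauchy's estimate gives (iii). Finally, since
$Y=X\Psi^r$,
\[
 [X^d]\gamma\Psi^m=\Res X^{-d}\Psi^m\frac{dY}Y
 =\Res Y^{-d}\Psi^{s\chi}\frac{dY}Y=[Y^d]f(Y)^{-\chi}.\qedhere
\]
\end{proof}

Let $\pi_l$ forget the last $l$ markings. The Kaufmann--Manin--Zagier formula
\cite{KMZ} reads
\[
 e^{c\kappa_1}=\sum_{l\geq0}\frac1{l!}\,\pi_{l*}
 \prod_{i=n+1}^{n+l}\psi_i(1-e^{-c\psi_i}).
\]
As for $\Theta^{2,1}$ in \cite{GNYZ,HLX}, we combine it with \eqref{eq:unit}.
The generating series of the numbers $c^d[\bm;d]$ is then $F(t')$, where $t'$
is obtained from $t$ by subtracting $s(-c)^k/(k!\,(s+rk)!^{(r)})$ from
$t_{s+rk}$ for each $k\geq1$. No unstable terms arise, because
$|\bm|+rd=s\chi$ forces $\chi>0$. By \eqref{eq:f}, the shift can be written as
\begin{equation}\label{eq:times}
 z^s-\sum_mt'_mz^m=\eta^s-\sum_MT_M\eta^M,\qquad
 \sum_MT_M\eta^M:=\sum_mt_mz(\eta)^m.
\end{equation}

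Put $\cF(T,c)=F(t')$ and
\[
 B(\bM;d)=[c^d]\,\partial_{T_{M_1}}\cdots\partial_{T_{M_n}}\cF\big|_{T=0}.
\]
By homogeneity, $B(\bM;d)$ vanishes unless $|\bM|+rd=s(2g-2+n)$ for some
$g\geq0$ and no $M_i$ is divisible by $r$. The chain rule gives
\begin{equation}\label{eq:chain}
 [\bm;d]=\sum_{d'+h_1+\cdots+h_n=d}B(\bm+r\mathbf h;d')
 \prod_{i=1}^n[X^{h_i}]\Psi^{m_i}.
\end{equation}
For $g\geq2$, the dilaton equation says that the genus-$g$ part of $F(t')$ is
homogeneous of degree $2-2g$ in the variables $t'_m-\delta_{m,s}$. By
\eqref{eq:times}, these are linear in the $T_M-\delta_{M,s}$. Hence
\begin{equation}\label{eq:dilaton}
 B(\bM,s;d)=\chi\,B(\bM;d)\qquad(g\geq2).
\end{equation}

\section{Stokes jumps and the resolvent kernel}\label{sec:kernel}

For $\varepsilon=\pm1$, let $\Sigma_\varepsilon=\{u:i\varepsilon u^s>0\}$. The
union $\Sigma=\Sigma_1\cup\Sigma_{-1}$ consists of $2s$ rays, which we orient
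outwards. For $u\in\Sigma_\varepsilon$ put
\[
 u^\pm=\zeta^{\pm\varepsilon/2}u,\qquad
 \mu(u)=\frac\varepsilon{2\pi i}\,e^{-A|u|^s}.
\]
Then
\begin{equation}\label{eq:diff}
 (u^+)^m-(u^-)^m=2i\varepsilon\sin\frac{\pi m}r\;u^m,\qquad
 (u^+)^s-(u^-)^s=A|u|^s,\qquad (u^\pm)^r=-u^r.
\end{equation}
Also $\pm\operatorname{Re}(u^\pm)^s=|u|^s\sin\pi\alpha$. The sets of rays
$\Sigma^\pm=\{u^\pm:u\in\Sigma\}$ are therefore disjoint, and
$|u^+-v^-|\geq b(|u|+|v|)$. The \emph{jump} of a function across a ray is its
boundary value on the counterclockwise side minus that on the clockwise side.

\begin{lemma}[Stokes jumps]\label{lem:stokes}
For each $k\geq0$ there is a function $\varphi_k$, holomorphic off
$\Sigma^-\cup\{0\}$, with the following properties. From each sector it
extends to a slightly larger one, where it is bounded near $0$ and asymptotic
to $\hat\varphi_k$ at infinity. Its jump at $u^-$ is
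\begin{equation}\label{eq:jump}
 -\varepsilon\zeta^{\varepsilon/2}e^{-A|u|^s}\varphi_k(u^+).
\end{equation}
When $r=2s$, the rays for the two values of $\varepsilon$ coincide and the
jumps are added.
\end{lemma}

\begin{proof}
Take the two terms containing $\lambda$ in the exponent of \eqref{eq:I} as
integration variables. This gives
\[
 \int_0^\infty\lambda^{w-1}I_k(\lambda)\,d\lambda
 =\frac1r\Bigl(\frac rs\Bigr)^{\frac{sw-\nu}r}\Bigl(\frac rq\Bigr)^{\frac{qw+\nu}r}
 \Gamma\Bigl(\frac{sw-\nu}r\Bigr)\Gamma\Bigl(\frac{qw+\nu}r\Bigr).
\]
Mellin inversion along a loop around the poles continues $I_k$ to all values
of $\arg\lambda$. We draw three conclusions.

First, the rightmost poles show that $z^{k+s/2}I_k(z^s)\to0$ as $z\to0$ with
bounded argument. Indeed, the two leading exponents are $(r-1)/2$ and
$(rk+s/2)/q$.

Second, by Gauss's multiplication formula, $I_k$ is a multiple of a Meijer
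function $G^{r,0}_{0,r}((\lambda/r)^r)$. By Barnes's theorem
\cite[Section~5.7]{Luke}, the exponential asymptotic expansion of
$G^{r,0}_{0,r}(x)$ holds for $|\arg x|<(r+1)\pi$. So the asymptotic series of
$\Phi_k$ is valid for $|\arg\lambda|<\pi+\pi/r$.

Third, put $\vartheta=\pi(q-s)/r$. The function
\[
 \cos\pi w-\cos\Bigl(\frac{2\pi\nu}r+\vartheta w\Bigr)
 =2\sin\frac{\pi(qw+\nu)}r\,\sin\frac{\pi(\nu-sw)}r
\]
cancels every pole. Therefore
\begin{equation}\label{eq:connection}
 I_k(xe^{i\pi})+I_k(xe^{-i\pi})
 =\zeta^\nu I_k(xe^{-i\vartheta})+\zeta^{-\nu}I_k(xe^{i\vartheta}).
\end{equation}

Write a point of the left half-plane as $\lambda=-|\lambda|e^{i\theta}$ with
$|\theta|<\pi/2$. Let $\Phi^\uparrow$ and $\Phi^\downarrow$ be the branches of
$\Phi_k$ with arguments $\theta+\pi$ and $\theta-\pi$. Put
$\theta_\varepsilon=\varepsilon\vartheta/2$ and
\[
 E_\varepsilon(\lambda)=\zeta^{\varepsilon(k+1/2)}
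 e^{(1-\zeta^{\varepsilon s})\lambda}\,\Phi_k(\zeta^{\varepsilon s}\lambda),
 \qquad \arg(\zeta^{\varepsilon s}\lambda)=\theta-\varepsilon\vartheta.
\]
Since $\zeta^\nu e^{i\vartheta/2}=-i\zeta^{k+1/2}$, equation
\eqref{eq:connection} becomes $\Phi^\uparrow-\Phi^\downarrow=E_1-E_{-1}$. Set
$\tilde\Phi=\Phi_k$ for $|\arg\lambda|\leq\pi/2$. In the left half-plane set
\[
 \tilde\Phi=\Phi^\uparrow-\sum_{\varepsilon:\,\theta_\varepsilon<\theta}\varepsilon E_\varepsilon
 =\Phi^\downarrow+\sum_{\varepsilon:\,\theta_\varepsilon>\theta}\varepsilon E_\varepsilon.
\]

Use the first expression for $\theta\leq0$ and the second for $\theta\geq0$.
Then $\Phi_k$ is evaluated only at arguments in $[-\pi,\pi]$. Each
$E_\varepsilon$ that occurs is exponentially small, because
$(1-\zeta^{\varepsilon s})\lambda=-A|\lambda|e^{i(\theta-\theta_\varepsilon)}$
and $|\theta-\theta_\varepsilon|\leq|\vartheta|/2<\pi/2$. Thus $\tilde\Phi$
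has the required asymptotic series in every direction.

Define $\varphi_k(z)=z^k\tilde\Phi(z^s)$. The point $(u^-)^s$ lies on the ray
$\theta=\theta_\varepsilon$. There $\zeta^{\varepsilon s}\lambda$ has argument
$-\theta_\varepsilon$, so $\Phi_k=\tilde\Phi$ at that point. The jump
$-\varepsilon z^kE_\varepsilon$ is therefore \eqref{eq:jump}.
\end{proof}

We identify a kernel on $\Sigma\times\Sigma$ with its integral operator for
the measure $du$, and a function with its multiplication operator. Let
$\sC(u,v)=1/(u^+-v^-)$.

\begin{proposition}[The resolvent kernel]\label{prop:kernel}
There is a smooth kernel $\sK$ such that
\begin{equation}\label{eq:resolvent}
 \sK=\sC+\sC\mu\sK=\sC+\sK\mu\sC,\qquad
 \bigl|(u\partial_u)^i(v\partial_v)^j\sK(u,v)\bigr|\leq\frac{C_{i,j}}{|u|+|v|}.
\end{equation}
\end{proposition}

\begin{proof}
The functions $\varphi_k^*(z)=e^{-i\pi k/s}\varphi_k(e^{i\pi/s}z)$ are
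holomorphic off $\Sigma^+\cup\{0\}$. Their jump at $u^+$ is
$\varepsilon\zeta^{-\varepsilon/2}e^{-A|u|^s}\varphi_k^*(u^-)$.

Suppose that $\varphi$ is holomorphic off $\Sigma^-\cup\{0\}$, is bounded near
$0$, and has the jumps \eqref{eq:jump}. In
\[
 (\varphi,\varphi_k^*)(x)=\frac1r\sum_{z^r=x}z^{1-r}\varphi(z)\varphi_k^*(z)
\]
the jumps at $u^-$ and $u^+$ cancel. The sum is $o(1/x)$ at the origin, so it
is entire. For $0\leq j,k<r$, the function $P_{jk}=(\varphi_j,\varphi_k^*)$ is
$O(|x|^{(j+k+1-r)/r})$ at infinity, hence constant. It is $0$ for $j+k<r-1$
and $1$ for $j+k=r-1$. So $Q=P^{-1}$ exists, and $Q_{kj}=0$ for $j+k>r-1$.

In particular, the matrix $(\varphi_k^*(\zeta^lz))_{0\leq k,l<r}$ is
invertible. If $\varphi$ as above is $O(1/z)$ at infinity, its pairings with
$\varphi_0^*,\ldots,\varphi_{r-1}^*$ vanish, and so $\varphi=0$. The same
uniqueness statement holds for the dual jumps.

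Define
\[
 K(z,w)=\frac1{z^r-w^r}\sum_{j,k<r}\varphi_k^*(w)\,Q_{kj}\,\varphi_j(z),
 \qquad \sK(u,v)=K(u^+,v^-).
\]
Inverting the matrix identity that defines $P$ shows that the numerator equals
$rz^{r-1}$ at $w=z$ and vanishes at $w=\zeta^lz$ for $0<l<r$. Thus
$K-1/(z-w)$ has no poles. The kernel has the jumps of $\varphi_k$ in $z$ and
those of $\varphi_k^*$ in $w$. In each variable separately it is bounded at
$0$ and tends to zero at infinity. Cauchy's formula gives, for generic $z,w$,
\begin{equation}\label{eq:cauchyK}
 K(z,w)-\frac1{z-w}=\int_\Sigma\frac{\mu(u)K(u^+,w)}{z-u^-}\,du
 =\int_\Sigma\frac{K(z,u^-)\mu(u)}{u^+-w}\,du.
\end{equation}

It remains to bound $K$. By \eqref{eq:diff}, the jump relations of
$e^{-z^s}\varphi_k(z)$ and $e^{w^s}\varphi_k^*(w)$ have constant coefficients.
Hence
\[
 \tilde K=\bigl(z\partial_z+w\partial_w+1-s(z^s-w^s)\bigr)K
\]
satisfies the same jump relations as $K$. It has no pole at $z=w$, and it has
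degree at most $s-1$ at infinity in each variable. By the uniqueness
statement, $\tilde K=\sum_{j,k<s}n_{jk}\varphi_j(z)\varphi_k^*(w)$ with
constants $n_{jk}$. For generic $z,w$ we have $K(tz,tw)=O(1/t)$ and
$\tilde K(tz,tw)=O(t^{s-1})$ as $t\to\infty$. This forces $n_{jk}=0$ for
$j+k\geq s$. Therefore $|\tilde K|\leq C(1+R)^{s-1}$, where $R=|z|+|w|$.

Let $z$ and $w$ lie in narrow cones around $\Sigma^+$ and $\Sigma^-$, so that
$\operatorname{Re}(z^s-w^s)\geq bR^s$. Integrating the definition of
$\tilde K$ gives
\[
 |K(z,w)|=\Bigl|\int_1^\infty\tilde K(tz,tw)\,e^{-(t^s-1)(z^s-w^s)}dt\Bigr|
 \leq C\int_1^\infty\bigl(1+(tR)^{s-1}\bigr)e^{-b(t^s-1)R^s}dt\leq\frac CR.
\]
For the first summand in the last integral we used $t^s-1\geq(t-1)^s$.
Cauchy's estimates in the cones bound the derivatives. By continuity,
\eqref{eq:cauchyK} holds at $(z,w)=(u^+,v^-)$, which proves
\eqref{eq:resolvent}.
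\end{proof}

\section{An exact determinant formula}\label{sec:det}

The diagonal of $\mu\sC$ is not integrable at the origin, so we work with a
relative determinant. Let $\mathcal K_0$ be the space of kernels satisfying
\[
 |k(u,v)|\leq Ce^{-b|u|^s}(1+|v|)^C|uv|^{-1/2}
 \min\bigl(|u/v|,|v/u|\bigr)^b
\]
for some $b,C>0$ depending on $k$. We require bounds of the same form for all
derivatives $(u\partial_u)^i(v\partial_v)^jk$. Define
$\mathcal K_+\subset\mathcal K_0$ by replacing the last factor with $|uv|^b$.
Let $\mathcal D$ consist of the operators that are polynomials in $u$ and
$u\partial_u$ on each $\Sigma_\varepsilon$.

In the variable $\log|u|$, the last factor is an exponentially decaying
convolution kernel. It follows that $\mathcal D\oplus\mathcal K_0$ is an
algebra, and that $\mathcal J=u\mathcal D\oplus\mathcal K_+$ is an ideal in
it. For an element of $\mathcal J$, let $\Tr$ be the integral of the diagonal
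of its kernel part. This integral converges absolutely.

We have $\Tr[P,Q]=0$ whenever $Q\in\mathcal J$. For two kernels this is
Fubini's theorem. For $P\in\mathcal D$ and $Q\in\mathcal K_+$ it is
integration by parts, since $uQ(u,u)$ vanishes at both ends. For
$P\in\mathcal K_0$ and $Q=uQ'$, apply the previous case to $Q'$ and
$Pu\in\mathcal K_+$.

Consequently $\Det=\exp\Tr\log$ is multiplicative on formal series with
constant term $1$ and all other coefficients in $\mathcal J$. It is invariant
under conjugation by
\[
 \sN=1+\mu\sK=(1-\mu\sC)^{-1},
\]
and it equals $1$ on series of differential operators. For a series $P$ with
constant term $1-\mu\sC$ and all other coefficients in $\mathcal J$, put
$\Delta(P)=\Det(P\sN)=\Det(\sN P)$. The preceding properties imply
\begin{equation}\label{eq:gauge}
 \Delta(\mathsf DP\mathsf D^{-1})=\Delta(P)
\end{equation}
for every series $\mathsf D$ with constant term $1$ and all other coefficients
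in $u\mathcal D$.

\begin{proposition}[Determinant formula]\label{prop:det}
Let $\sG(u,v)=G(u^+,v^-)$ and
\[
 \mu_T(u)=\mu(u)\exp\sum_MT_M\bigl((u^+)^M-(u^-)^M\bigr).
\]
As formal series in $T$ and $c$,
\begin{equation}\label{eq:det}
 \cF=\log\Delta\bigl(1-\mu_T(\sC+\sG)\bigr)=-\sum_{l\geq1}\frac{\Tr\sX^l}l,
\end{equation}
where $\sX=(\mu_T-\mu)\sK+\mu_T\sG+\mu_T\sG\mu\sK$.
\end{proposition}

\begin{proof}
First let $c=0$. If $\pi_k$ is the polynomial part of $\hat\varphi_k$, then
Lemma~\ref{lem:stokes} and Cauchy's formula give
\[
 \varphi_k(z)=\pi_k(z)+\int_\Sigma\frac{\mu(u)\varphi_k(u^+)}{z-u^-}\,du.
\]
Write $h^+(u)=h(u^+)$. Restricting to $\Sigma^+$ and using
\eqref{eq:resolvent}, we obtain $\mu\varphi_k^+=\sN\mu\pi_k^+$. So for every
polynomial $h$, the series $\mathbf Ah$ is the expansion at infinity of
$\int(\sN\mu h^+)(u)\,du/(z-u^-)$. Moreover,
\[
 e^{\xi(z)}P_+\frac{e^{-\xi(z)}}{z-u^-}=-\frac{e^{\xi(z)-\xi(u^-)}-1}{z-u^-}.
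\]
Each Taylor coefficient in $t$ of the right side is a polynomial in $z$ and
$u^-$, hence a kernel of finite rank. Comparing traces of powers gives
\[
\begin{aligned}
 \tau_W(t)&=\Det\bigl(1-\sN\mu(e^{\xi(u^+)}\sC e^{-\xi(u^-)}-\sC)\bigr)\\
 &=\Delta\bigl(1-\mu e^{\xi(u^+)}\sC e^{-\xi(u^-)}\bigr)=\Delta(1-\mu_t\sC).
\end{aligned}
\]
The last step is \eqref{eq:gauge}.

Now substitute the shifted times $t'$. Put $\tilde u=u\Psi(-cu^r)$, so that
$z(u^\pm)=\zeta^{\pm\varepsilon/2}\tilde u$. Let
$(\mathsf Dh)(u)=(d\tilde u/du)^{1/2}h(\tilde u)$, expanded in powers of $c$.
Conjugation by $\mathsf D$ sends $\sC$ to $\sC+\sG$ by \eqref{eq:G}. It sends
$\mu_{t'}$ to $\mu_T$ by \eqref{eq:times} and \eqref{eq:diff}. The first
equality in \eqref{eq:det} follows from \eqref{eq:gauge} and
Lemma~\ref{lem:tau}. The second follows from
$(1-\mu_T(\sC+\sG))\sN=1-\sX$.
\end{proof}

We also need the corresponding resolvent,
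\begin{equation}\label{eq:L}
 \sL=(\sC+\sG)\bigl(1-\mu_T(\sC+\sG)\bigr)^{-1}
 =(\sK+\sG+\sG\mu\sK)\sum_{l\geq0}\sX^l.
\end{equation}
The next lemma is Sato's formula in the coordinate $\eta$.

\begin{lemma}\label{lem:sato}
Put $y=1/\tilde u$ and $y_\pm=1/z(u^\pm)=\zeta^{\mp\varepsilon/2}y$. Define
polynomials $\sigma_M$ in $c$ and $y$ by
\[
 \sum_M\sigma_M\eta^M=\log\frac{1-y_+z(\eta)}{1-y_-z(\eta)}.
\]
As $u\to\infty$ on $\Sigma_\varepsilon$, each Taylor coefficient in $(T,c)$ of
$\sL(u,u)$ has the asymptotic expansion given by
\begin{equation}\label{eq:sato}
 \sL(u,u)\sim\frac{\gamma(-cu^r)}{u^+-u^-}\,e^{\Lambda},\qquad
 \Lambda=\cF(T+\sigma,c)-\cF(T,c).
\end{equation}
\end{lemma}

\begin{proof}
Write $\sC_c=\sC+\sG$. By \eqref{eq:gauge}, replacing $T$ by $T+\sigma$
amounts to multiplying $\sC_c(v,v')$ by
\[
 \frac{(1-y_+z_1)(1-y_-z_2)}{(1-y_-z_1)(1-y_+z_2)}
 =1+\frac{(y_--y_+)(z_1-z_2)}{(1-y_-z_1)(1-y_+z_2)},
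\]
where $z_1=z(v^+)$ and $z_2=z(v'^-)$. This is a perturbation of rank one.
Hence
\[
 e^\Lambda=1-(y_--y_+)\int_\Sigma h_-\cdot(\rho h_+)\,dv,\qquad
 h_\pm(v)=\frac{\sqrt{z'(v^\pm)}}{1-y_\mp z(v^\pm)},
\]
where $\rho=(1-\mu_T\sC_c)^{-1}\mu_T$.

On the other hand, $\sL=\sC_c+\sC_c\rho\,\sC_c$. The coefficients of $\rho$
decay exponentially on both sides, so we may expand the two outer factors at
large $u$ and integrate term by term. These factors are
\[
 \sC_c(u,v)=\sqrt{z'(u^+)}\,y_+h_-(v),\qquad
 \sC_c(v,u)=-\sqrt{z'(u^-)}\,y_-h_+(v).
\]
Finally,
$\sC_c(u,u)=\sqrt{z'(u^+)z'(u^-)}\,y_+y_-/(y_--y_+)=\gamma(-cu^r)/(u^+-u^-)$.
Dividing by this quantity gives \eqref{eq:sato}.
\end{proof}

\section{Uniform bounds for cycles}\label{sec:cycles}

Fix $(\bM;d)$ with $|\bM|+rd=s\chi$ and no $M_i$ divisible by $r$. By
\eqref{eq:det}, $B(\bM;d)$ is a finite sum over \emph{cycles}. A cycle
consists of the following data.
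\begin{itemize}
\item There are $L\geq1$ cyclically ordered vertices. Vertex $v$ carries a
variable $u_v\in\Sigma$ and the measure $\mu(u_v)du_v$.
\item Each insertion $i$ is assigned to a vertex $v$, where it contributes the
factor $(u_v^+)^{M_i}-(u_v^-)^{M_i}$.
\item The edge from $v$ to $v+1$ carries either $\sK(u_v,u_{v+1})$ or a
monomial $G_{ij}(u_v^+)^i(u_{v+1}^-)^j$. The numbers $i+j+1$ of the monomial
edges sum to $rd$.
\item A vertex between two $\sK$-edges carries at least one insertion.
\end{itemize}
The value of a cycle is minus the integral of the product of these factors.
Cycles are counted up to rotation and divided by their number of symmetries.

Define the \emph{degree} $D_v$ of a vertex as the sum of its $M_i$, plus
$i+\frac12$ if the outgoing edge is a monomial $(i,j)$, plus $j'+\frac12$ if
the incoming edge is a monomial $(i',j')$. Then
\[
 D_v\geq\tfrac12,\qquad\sum_vD_v=s\chi,\qquad L\leq2s\chi.
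\]
For a nonnegative vector, put
$H(\mathbf x)=\sum_vx_v\log(|\mathbf x|/x_v)$. This entropy is homogeneous of
degree one and nondecreasing in each coordinate. Let
\[
 \Omega=A^{-\chi}X_*^{-d}(\chi/e)^\chi\prod_i\bigl|2\sin(\pi M_i/r)\bigr|.
\]

Bound each $\sK$-edge by $C|u_vu_{v+1}|^{-1/2}$. By \eqref{eq:diff}, the
integral at $v$ then reduces to a bounded multiple of
$\Gamma(D_v/s)A^{-D_v/s}$, apart from the sine factors. We use
Lemma~\ref{lem:coord}(iii) and the bound $\Gamma(x)\leq C(x/e)^x$ for
$x\geq1/(2s)$. For every $\omega>0$, the absolute value of a cycle is thus at
most
\begin{equation}\label{eq:cycle}
 \Omega\,e^{\omega\chi}\,C_\omega^L\,e^{-H(\bD)/s}.
\end{equation}
Each insertion contributes exactly its sine factor to this bound, with no
further constant. This is what allows $n$ to be comparable with $\chi$.

\begin{lemma}[Entropy estimate]\label{lem:entropy}
Let $p$ be the number of $i$ with $M_i\leq s$, and let $\beta=1/(2s(s+1))$.
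For all $H_0\geq0$ and $\omega>0$,
\[
 \sum_{\text{cycles with $L$ vertices}}e^{-\max\{H(\bD),H_0\}/s}
 \leq e^{\omega\chi-\beta H_0}\,C_\omega^L\,L^{p-\beta L/2}.
\]
\end{lemma}

\begin{proof}
Let $k_v$ be the number of heavy insertions at $v$. Since $D_v\geq(s+1)k_v$
and $D_v\geq\frac12$, monotonicity gives $H(\bD)\geq(s+1)H(\bk)$ and
$H(\bD)\geq\frac12L\log L$. As $1/s=1/(s+1)+2\beta$,
\[
 \max\{H(\bD),H_0\}/s\geq H(\bk)+\beta H_0+\tfrac\beta2L\log L.
\]
For given $\bk$, the heavy insertions can be assigned in
$|\bk|!/\prod_vk_v!\leq e^{H(\bk)}$ ways, and the others in at most $L^p$
ways. There are at most $2^L$ choices of edge types. The vector $\bk$ and the
exponents of the monomial edges form at most $3L$ nonnegative integers with
sum $O(\chi)$. They can be chosen in at most $e^{\omega\chi}C_\omega^L$ ways.
\end{proof}

Take $H_0=0$ and use $L^p\leq p!\,e^L$. Summing over $L$ gives an a priori
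bound, valid in every genus:
\begin{equation}\label{eq:apriori}
 |B(\bM;d)|\leq C^\chi\,\chi!\;p!,\qquad p=\#\{i:M_i\leq s\}.
\end{equation}

\section{The dominant vertex and the leading constant}\label{sec:dominant}

In the next two propositions we assume that $g\geq2$ and that no $M_i$ equals
$s$. Then $p$ is the number of light insertions. Put $P=\max(p,1)$.

Give $T_M$, $c$ and $y$ the weights $M$, $r$ and $1$. Then $\sigma_M$ has
weight $M$, and the weight of every monomial of $\Lambda$ is a positive
multiple of $s$. For $I\subset\{1,\ldots,n\}$, write $M_I=\sum_{i\in I}M_i$
and $\partial_I=\prod_{i\in I}\partial_{T_{M_i}}$, and let
\[
 R^\varepsilon_{I,h,j}=[c^hy^j]\,\partial_Ie^\Lambda\big|_{T=0}.
\]
For $0\leq N<\chi$, define
\begin{equation}\label{eq:BN}
\begin{aligned}
 B_N=-\sum_{\varepsilon=\pm1}\ \sum_{M_I+rh+j=sN}
 &R^\varepsilon_{I,h,j}\,\bigl([X^{d-h}]\gamma\Psi^{-j}\bigr)\\
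 &\times\int_{\Sigma_\varepsilon}\frac{(-u^r)^{d-h}u^{-j}}{u^+-u^-}
 \prod_{i\notin I}\bigl((u^+)^{M_i}-(u^-)^{M_i}\bigr)\mu(u)\,du.
\end{aligned}
\end{equation}
Each integrand is a constant multiple of $u^{s(\chi-N)}e^{-A|u|^s}du/u$.

For $N=0$, use \eqref{eq:diff}, $u^s=|u|^s/(i\varepsilon)$ and
$(i\varepsilon)^{n-\chi}=(-1)^{g-1}$. All $2s$ rays contribute equally, and
\begin{equation}\label{eq:B0}
 B_0=B_0(\bM;d)=\frac{(-1)^{g-1+d}}{2\pi\sin(\pi/r)}\,
 \frac{\Gamma(\chi)}{A^\chi}\,\gamma_d\prod_{i=1}^n2\sin\frac{\pi M_i}r.
\end{equation}
By Lemma~\ref{lem:coord}(i) and Stirling's formula, $|B_0|\geq b\Omega/\chi$.

\begin{proposition}[Reduction to one vertex]\label{prop:root}
Fix $0<\delta\leq\frac14$ and put $N_0=\lfloor\delta\chi\rfloor$. There is
$b_\delta>0$ such that, for all sufficiently large $\chi$ and all
$p\leq\sqrt\chi$,
\[
 \Bigl|B(\bM;d)-\sum_{N=0}^{N_0}B_N\Bigr|\leq e^{-b_\delta\chi}|B_0|.
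\]
\end{proposition}

\begin{proof}
Put $J=s(N_0+1)$. For large $\chi$ we have $\delta s\chi<J\leq s\chi/2-2$.
Call $s\chi-D_v$ the \emph{deficit} of $v$, and call $v$ a \emph{root} if its
deficit is less than $J$. A cycle has at most one root.

\emph{Cycles without a root.} Here every $D_v$ is at most $(1-\delta)s\chi$,
so $H(\bD)\geq\delta s\chi$. Apply \eqref{eq:cycle} and
Lemma~\ref{lem:entropy} with $H_0=\delta s\chi$ and $\omega$ small. Since
$L^p\leq(2s\chi)^{\sqrt\chi}=e^{o(\chi)}$, the total contribution is
exponentially small relative to $B_0$.

\emph{Expansion at the root.} Let $u$ be the variable of the root. By
\eqref{eq:resolvent}, replace an outgoing $\sK$-edge at the root with
$\sC+\sC\mu\sK$, and an incoming one with $\sC+\sK\mu\sC$. Replace a
$\sK$-loop with $\sC+\sC\mu\sC+\sC\mu\sK\mu\sC$. This adds at most two
vertices. Afterwards the root meets only $\sC$-edges and monomial edges. A
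$\sC$-loop is already a monomial in $u$.

Expand an outgoing $\sC$-edge as
\[
 \sC(u,v)=\sum_{j<j_0}\frac{(v^-)^j}{(u^+)^{j+1}}
 +\Bigl(\frac{v^-}{u^+}\Bigr)^{j_0}\sC(u,v).
\]
The term with index $j$, including the remainder with $j=j_0$, is bounded by
$C|uv|^{-1/2}|v/u|^{j+1/2}$. In the estimate \eqref{eq:cycle} it therefore
moves degree $j+\frac12$ from the root to $v$. Choose the least $j_0\geq0$ for
which the new deficit of the root is at least $J$. In each term with $j<j_0$,
treat an incoming $\sC$-edge in the same way. In the remainder term, treat it
with $j_0=0$. Every new vertex has now received degree at least $\frac12$.

\emph{The remainders.} Each cycle produces $O(\chi)$ terms containing a
remainder. In each of them the deficit of the root lies in $[J,J+2)$. Such a
term obeys \eqref{eq:cycle} with a new degree vector $\bD'$ whose entries are
at most $(1-\delta)s\chi$. This vector arises from $\bD$ by moving mass away
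from a coordinate that remains the largest, which increases the entropy. So
$H(\bD')\geq\max\{H(\bD),\delta s\chi\}$. By Lemma~\ref{lem:entropy}, these
terms are again exponentially small in total.

\emph{The remaining terms.} These are monomials in $u$ with deficit less than
$J$. Fix the set $I$ of insertions that are not at the root. Deleting the root
from a cycle leaves a path. By \eqref{eq:L}, the sum of all paths is
$[c^d]\partial_I\sL(u,u)$ at $T=0$. The paths of deficit at least $J$, and the
remainders above, are $O(|u|^{M_I+rd-J-1})$ as $u\to\infty$. The remaining
terms therefore sum to the part of the asymptotic expansion of
$[c^d]\partial_I\sL(u,u)$ with exponents greater than $M_I+rd-J-1$. By
Lemma~\ref{lem:sato}, this part comes from the monomials of $e^\Lambda$ of
weight at most $sN_0$. Integrating over $u$ gives $\sum_{N\leq N_0}B_N$.
\end{proof}

The next estimate uses the genus expansion of $\Lambda$. It captures
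cancellations among light insertions that individual cycles do not show.

\begin{proposition}[The correction terms]\label{prop:corr}
There is $\delta>0$ such that, if $P^2\leq\delta\chi$, then
\[
 \sum_{N=1}^{N_0}|B_N|\leq\frac{CP^2}\chi\,|B_0|.
\]
\end{proposition}

\begin{proof}
For $N\leq\chi/4$ we have $\Gamma(\chi-N)/\Gamma(\chi)\leq(2/\chi)^N$. In
\eqref{eq:BN}, the numbers $|I|$, $h$ and $j$ are at most $sN$. By
Lemma~\ref{lem:coord}(ii),
\[
 \frac{|B_N|}{|B_0|}\leq\Bigl(\frac{C_1}\chi\Bigr)^N
 \max_\varepsilon\sum_{M_I+rh+j=sN}|R^\varepsilon_{I,h,j}|.
\]

We majorize the last sum. Discard the monomials of $\Lambda$ with more than
$p$ light factors $T_M$, since they do not contribute. Replace the other
coefficients by their absolute values, maximized over $\varepsilon$. Then set
$c=y=1$ and $T_M=\#\{i:M_i=M\}$. Let $\lambda_N$ be the resulting sum in
weight $sN$. Since $\binom mk k!\leq m^k$,
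\begin{equation}\label{eq:majorant}
 \sum_{N=1}^{N_0}\frac{|B_N|}{|B_0|}
 \leq\exp\Bigl(\sum_{N=1}^{N_0}\lambda_N(C_1/\chi)^N\Bigr)-1.
\end{equation}

Consider a term of weight $sN$ in the Taylor expansion of $\Lambda$. Suppose
it has $k$ heavy factors $T_M$, $k'$ light factors $T_M$, and $l\geq1$ factors
$\sigma_M$. Its coefficient is a number $B$ of some genus $g'\geq0$, with
$N=2g'-2+k+k'+l$. Also $sN>(s+1)k$. Thus $\ell=N-k$ satisfies
\[
 \ell\geq1,\qquad k\leq s\ell,\qquad k'\leq\min(p,\ell+1).
\]
By \eqref{eq:apriori}, this coefficient is at most $C^NN!\,(k'+l)!$. The
Taylor expansion divides it by $k!\,k'!\,l!$. The absolute coefficients of
$\sigma_M$ sum to at most $C^M$, and there are at most $C^N$ choices for $l$
and the indices of the $\sigma$'s. As $n\leq\chi$, we obtain
\[
 \lambda_N\leq C^N\sum_{k,k'}\frac{N!}{k!}\,\chi^kP^{k'}
 \leq(2C)^N\sum_{k,k'}\ell!\,\chi^kP^{k'}.
\]

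Since $N\leq(s+1)\ell$, the exponent in \eqref{eq:majorant} is at most
$\sum_{\ell=1}^{N_0}a_\ell$, where
\begin{equation}\label{eq:al}
 a_\ell=\ell!\,(C_0/\chi)^\ell P^{\min(P,\ell+1)}
\end{equation}
and $C_0\geq2$ does not depend on $\delta$. For $\ell<N_0$ we have
$a_{\ell+1}/a_\ell\leq C_0\max(P^2,\delta\chi)/\chi$. Choose
$\delta=1/(2C_0)$. Then $\sum_\ell a_\ell\leq2a_1\leq2C_0P^2/\chi\leq1$, and
the claim follows from \eqref{eq:majorant}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $g\geq2$, and let $\bM$ have at most $p$ light entries, where
$p^2\leq\delta g$. We claim that
\begin{equation}\label{eq:Bfinal}
 B(\bM;d)=B_0(\bM;d)\Bigl(1+O\Bigl(\frac{1+p^2}g\Bigr)\Bigr),
\end{equation}
with $B_0$ given by \eqref{eq:B0}. Since $A=2\sin(\pi s/r)$, the quantity
$B_0$ also satisfies \eqref{eq:dilaton}. So we may delete all entries equal to
$s$ without changing $B/B_0$. Afterwards we still have $\chi\geq g$. For large
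$\chi$, the claim follows from Propositions~\ref{prop:root}
and~\ref{prop:corr}. Bounded $\chi$ leaves finitely many cases, which are
absorbed in the constant.

Now substitute \eqref{eq:Bfinal} into \eqref{eq:chain}. The vector
$\bm+r\mathbf h$ has at most $p$ light entries, and
$\sin(\pi(m_i+rh_i)/r)=(-1)^{h_i}\sin(\pi m_i/r)$. The coefficients of $\Psi$
and $\gamma$ are positive, so all main terms have the same sign. The relative
error is therefore preserved by the summation. Finally,
\[
 \sum_{d'+|\mathbf h|=d}\gamma_{d'}\prod_i[X^{h_i}]\Psi^{m_i}
 =[X^d]\gamma\Psi^{|\bm|}=[x^d]f^{-\chi}
\]
by Lemma~\ref{lem:coord}(iv). This proves \eqref{eq:main}.
\end{proof}

\section{The volumes and the range of light insertions}\label{sec:volumes}

\subsection{Proof of the volume formulae}

\begin{proof}[Proof of Theorem~\ref{thm:vol}]
With $m_i=rk_i+a_i$ and $d=d_0-|\bk|$, definition \eqref{eq:bracket} gives
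\[
 V^{r,s}_{g,\ba}(\mathbf L)=s^\chi\sum_{|\bk|\leq d_0}(2\pi^2)^d\,[\bm;d]
 \prod_i\frac{(L_i^2/2)^{k_i}}{k_i!\;m_i!^{(r)}}.
\]
Apply Theorem~\ref{thm:main} to each term. All main terms have the sign
$(-1)^{g-1+d_0}$, so the relative error is preserved. Since
$m_i!^{(r)}=a_ir^{k_i}(1+a_i/r)_{k_i}$, their sum is the expression in
part~(1).

For part (2), let $S_\chi$ be a sum of $\chi$ independent random variables
with probability generating function $f(x_*)/f(x_*x)$. This distribution
charges every nonnegative integer, has exponential tails, and has mean
$\alpha$. Put $\partial=x\,d/dx$. From $\partial(\partial+\alpha)f=-(x/r)f$,
its variance is
\[
 -\partial^2\log f(x_*)=\frac{x_*}r-\alpha^2+\alpha^2=\frac{j_*^2}4.
\]
The lattice local limit theorem with one Edgeworth term
\cite[Chapter~VII]{Petrov} has remainder $O(\chi^{-3/2})$, uniformly over the
lattice. Hence, for all integers $d$,
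\[
 x_*^d\,f(x_*)^\chi\,[x^d]f^{-\chi}=\Pr(S_\chi=d)
 =\frac2{j_*\sqrt{2\pi\chi}}
 \Bigl(1+O\Bigl(\frac{1+(d-\alpha\chi)^2}\chi\Bigr)\Bigr).
\]
In our case $d-\alpha\chi=-|\ba|/r-|\bk|$. The functions $b_a$ are entire, so
the error can be summed over $\bk$. The coefficient in part (1) is therefore
\[
 \frac{x_*^{-d_0}f(x_*)^{-\chi}}{j_*\sqrt{\pi g}}
 \prod_ib_{a_i}\Bigl(\frac{L_i^2x_*}{4\pi^2r}\Bigr)\bigl(1+O(g^{-1})\bigr).
\]
Substituting $x_*=rj_*^2/4$,
$f(x_*)=\Gamma(1+\alpha)(2/j_*)^\alpha J_\alpha(j_*)$ and
$d_0=\alpha\chi-|\ba|/r$ gives part (2).
\end{proof}

\subsection{Why the error must contain \texorpdfstring{$p^2/g$}{p2/g}}

\begin{proposition}\label{prop:sharp}
Let $s\geq3$, $d=0$ and $\bm=(1^p,s\chi-p)$, where $r$ does not divide
$s\chi-p$ and $p^2\leq\delta g$. Then the error in \eqref{eq:main} satisfies
\[
 E=-\frac{\sin(\pi s/r)\sin(\pi(s-2)/r)}{2sq\sin^2(\pi/r)}\cdot\frac{p^2}\chi
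 +O\Bigl(\frac{1+p}g+\frac{p^4}{g^2}\Bigr).
\]
In particular, if $p\sim a\sqrt g$ with a sufficiently small fixed $a>0$, then
$\limsup E<0$.
\end{proposition}

\begin{proof}
Here $[\bm;0]=B(\bm;0)$. The heavy insertion has weight greater than $sN_0$,
so it never belongs to $I$. In the proof of Proposition~\ref{prop:corr} we
thus have $k=0$ and $N=\ell$. By \eqref{eq:al}, the terms with $N\geq2$
contribute $O(P^4/\chi^2)$ to $E$.

For $N=1$ we have $|I|\leq2$, and the sets with $|I|\leq1$ contribute
$O(P/\chi)$. For $|I|=2$, the relevant term of $\partial_I\Lambda$ is
\[
 [1,1,s-2;0]\;\sigma_{s-2}
 =-\frac{s-2}{sq}\cdot\frac{2i\varepsilon\sin(\pi(s-2)/r)}{s-2}\,u^{2-s}.
\]
The value of the bracket holds because $\mathbb E$ has rank zero and
$\epsilon$ has degree $1/r$ over $\Mb_{0,3}$. Relative to the integrand of
$B_0$, this term is divided by $(u^+-u^-)^2$. The resulting factor is
\[
 -\frac{\sin(\pi(s-2)/r)}{2sq\sin^2(\pi/r)}\,|u|^{-s}.
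\]
Integration replaces $|u|^{-s}$ with $A/(\chi-1)$, and there are $\binom p2$
choices of $I$.
\end{proof}

\appendix
\section{Low-genus checks}

The following comparisons test the signs and normalizations. They are not used
in the proofs. The exact one-point values come from the case $n=1$ of the
determinantal formula in \cite{BCGS}. The second row follows from the first by
\eqref{eq:unit}. All rows have $g=2$.
\[
\begin{array}{c|c|r|r|c}
 (r,s)&(\bm;d)&[\bm;d]&\text{main term of \eqref{eq:main}}&\text{ratio}\\\hline
 (2,1)&(3;0)&9/128&1/(4\pi)&0.884\\
 (2,1)&(\varnothing;1)&3/128&1/(12\pi)&0.884\\
 (4,2)&(6;0)&105/1024&1/(2\sqrt2\,\pi)&0.911\\
 (4,3)&(9;0)&-245/1152&-1/(\sqrt2\,\pi)&0.945
\end{array}
\]
In genus one, the determinantal formula gives $[s;0]=(rq+1)/(24q)$. The
coefficient of $t_s$ in $\log\tau_W$ is
$-\sum_{k=0}^{s-1}[\lambda^{-1}]\Phi_k$. Laplace's method in \eqref{eq:I}
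gives the same value, in agreement with Lemma~\ref{lem:tau}.

\end{document}
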